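\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{conventions}[lemma]{Conventions}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CT}{\mathcal T}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fc}{\mathfrak c}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\FD}{\mathfrak D}
\newcommand{\tS}{\widetilde\Sigma}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
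\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\title[Components of moduli spaces of sheaves on threefolds]
{Moduli spaces of sheaves on threefolds have almost exponentially many components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v$ be the Chern character of a slope stable sheaf on a smooth complex projective threefold. We prove that, if the last entry of $v$ is lowered by a large integer $n$, the Gieseker--Maruyama moduli space has at least $\exp(cn/(\log n)^2)$ irreducible components. This covers the rank 2 sheaves on $\BP^3$ with $c_1=-1$ and $c_2=1$. The same bound holds for Hilbert and Quot schemes of $n$ points on threefolds and for commuting triples of $n\times n$ matrices. It follows from the existence of $\exp(cn^{1/3})$ elementary components of length at most $n$ in the Hilbert scheme of points of $\BA^3$. The proof combines (i) a dimension estimate obtained from determinantal surface singularities and log canonical thresholds, and (ii) a rank gap for first order deformations of negative weight. As an application, both the even and the odd cohomology of the above rank 2 moduli spaces are far larger than their Euler characteristic.
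\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $Y$ be a polarised smooth complex projective threefold, and let $M_Y(v)$ be the moduli space of Gieseker semistable sheaves with Chern character $v$. Almeida, Bignami, Jardim and Ricolfi \cite{ABJR} list the number of irreducible components of $M_Y(v)$ among the basic unknowns of the subject, already for $Y=\BP^3$. They study the spaces $M_{c_3}$ of stable rank 2 sheaves on $\BP^3$ with Chern classes $(-1,1,c_3)$, where $c_3=1-2n$. They identify $M_{c_3}$ with a relative Quot scheme of $n$ points, and show that it is always connected, and irreducible for $n\le2$.

This paper is about the opposite regime $n\to\infty$, in any rank and on any threefold. We show that the number of components is at least $\exp(n^{1-o(1)})$.

The problem comes down to the Hilbert scheme of points of $\BA^3$. In dimension at least four, components are usually detected by exhibiting a point with a small tangent space. In dimension three the tangent spaces are too large for this, and the only method in the literature has been to count dimensions \cite{Jel-open,Siv}. We avoid computing any component. Instead, we construct many families of ideals, each carrying a discrete invariant, and prove that the invariant can be read off from the generic point of every component containing the family.

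\subsection{Main results}
An irreducible component of $\Hilb^n(\BA^3)$ is \emph{elementary}, of \emph{length} $n$, if each subscheme it parametrises is supported at one point. Below, $c$ denotes a positive absolute constant.

\begin{thm}\label{thm:A}
For all large $n$, the Hilbert scheme of points of $\BA^3$ has at least $\exp(cn^{1/3})$ elementary components of length at most $n$.
\end{thm}

\begin{thm}\label{thm:B}
Let $Y$ be a polarised smooth complex projective threefold. For all large $n$, each of the following schemes has at least
\[
\exp\bigl(cn/(\log n)^2\bigr)
\]
irreducible components.
\begin{enumerate}
\item The moduli space $M_Y(v-n[\mathrm{pt}])$, where $v$ is the Chern character of any fixed $\mu$-stable torsion-free sheaf. This includes $M_{1-2n}$.
\item The Quot scheme $\Quot_Y(E,n)$ of any fixed coherent sheaf $E$ of positive rank. This includes $\Hilb^n(Y)$.
\item The variety of triples of commuting $n\times n$ matrices.
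\end{enumerate}
\end{thm}

The Euler characteristics of $M_{1-2n}$ and $\Hilb^n(Y)$ are governed by plane partitions, and are at most $\exp(O(n^{2/3}))$ in absolute value. The components therefore greatly outnumber what torus localisation counts.

\begin{thm}\label{thm:C}
The following statements hold for all large $n$.
\begin{enumerate}
\item Let $X$ be $M_{1-2n}$ or $\Hilb^n(Y)$. The sum of the even Betti numbers of $X$ and the sum of its odd Betti numbers are both at least $\exp(cn/(\log n)^2)$. In particular, $X$ has no affine paving.
\item Some monomial ideal lies on at least $\exp(cn/(\log n)^2)$ components of $\Hilb^n(\BA^3)$.
\end{enumerate}
\end{thm}

These are lower bounds only. We do not determine the true order of growth.

Theorems \ref{thm:B} and \ref{thm:C} follow quickly from Theorem \ref{thm:A}, whose proof has four steps.
\begin{enumerate}
\item[(a)] For each of about $2^k$ partitions $\lambda$ we construct a graded ideal $L$ on a cone over $N$ points of $\BP^2$, with $N$ of order $k^2$. Its colength is $O(k^3)$, it moves in a family of dimension about $N^2/4$, and its Hilbert function records $\lambda$.
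\item[(b)] We bound the dimension of an arbitrary family of finite subschemes in terms of a log canonical threshold. For our families the bound is almost attained. It follows that, on any component containing such a family, a certain Fitting ideal keeps almost all of its order of vanishing at a single point.
\item[(c)] By (b), a deformation of $L$ of negative weight inside such a component is given by a matrix of small rank. We prove that a nontrivial one never has small rank.
\item[(d)] Hence the generic point of the component is a filtered deformation of $L$, and it remembers $\lambda$.
\end{enumerate}

\subsection{Related work}
Iarrobino proved that $\dim\Hilb^n(\BA^3)$ grows at least like $n^{4/3}$ \cite{Iar72}, and introduced elementary components in \cite{Iar73}. Together with the upper bound of the same order in \cite{BI}, his dimension count yields an elementary component with length in each interval $[cn,n]$. This gives about $\log n$ elementary components, and $\exp(c(\log n)^2)$ components in all. The introduction of \cite{Siv} attributes to Iarrobino a lower bound that it describes as exponential. We were unable to consult the original statement. A bound of the form $e^{cn}$ would require exponentially many elementary components for infinitely many $n$. The dimension count does not supply these, and we know of no proof of such a bound.

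For rank 2 sheaves on $\BP^3$, the number of components is known to be unbounded as $c_2$ grows \cite{Ein,JMT,AJT}. In Theorem \ref{thm:B} the class $c_2$ is fixed.

The large families in (a) are variants of Iarrobino's compressed algebras \cite{Iar84} and of the 2-step ideals of \cite{GGGL}. Controlling a component through deformations of negative weight is an idea of Iarrobino--Emsalem \cite{IE}, developed by Jelisiejew \cite{Jel19}. Their criterion asks that all such deformations be trivial, whereas we only need this in small rank. Step (d) uses an iteration in the style of Langton \cite{Lan}. Step (b) draws on the homological algebra of matrix singularities \cite{GM} and on Mumford's description of local Picard groups \cite{Mum}. It is close in spirit to Varchenko's bound for $\mu$-constant strata \cite{Var}.

\subsection{Organisation of contents}
Section \ref{sec:background} recalls what we need on components and singularities, and states the dimension estimate, Proposition \ref{prop:local}. Its proof is postponed to Appendix \ref{app:local}. The modules $L$ are constructed in Section \ref{sec:modules}, and the rank gap is established in Section \ref{sec:gap}. Theorem \ref{thm:A} is proved in Section \ref{sec:proofA}, and Theorems \ref{thm:B} and \ref{thm:C} in Section \ref{sec:proofB}.

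\begin{conventions}
We set $S=\BC[x,y,z]$, and write $\Fm=(x,y,z)$ both in $S$ and in power series rings. All fields contain $\BC$. We write $\hom$ and $\ext^i$ for the dimensions of $\Hom$ and $\Ext^i$. The rank of a matrix of polynomials is its generic rank.
\end{conventions}

\section{Background material}\label{sec:background}

\subsection{Elementary components}\label{sec:elementary}
Near a disjoint union of subschemes, the Hilbert scheme of points is \'etale locally a product. Consequently, for a smooth irreducible threefold $Y$, the components of $\Hilb^n(Y)$ correspond bijectively to multisets of elementary components of total length $n$, cf.~\cite[Lemma 1]{Iar73} and \cite[Sec.~4.4]{JS}. We call the members of the multiset the \emph{factors} of the component. The connected pieces of the geometric generic subscheme of a component are geometric generic points of its factors. In particular, $\Hilb^n(Y^\circ)$ is dense in $\Hilb^n(Y)$ for every nonempty open $Y^\circ\subset Y$.

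\subsection{Milnor numbers and log canonical thresholds}
Let $K$ be an algebraically closed field and $\OO=K[[x,y,z]]$. The log canonical threshold of an $\Fm$-primary ideal $\Fa$ is $\lct(\Fa)=\min_E A_E/\ord_E(\Fa)$. Here $E$ runs over the divisors above the origin, and $A_E=1+\ord_E(dx\wedge dy\wedge dz)$. By \cite{dFEM}, the Samuel multiplicity of $\Fa$ satisfies
\begin{equation}\label{eq:dFEM}
e(\Fa)\lct(\Fa)^3\ge27.
\end{equation}
Let $f\in\Fm$ have finite Milnor number $\mu^{(3)}$. Write $\mu^{(2)}$ for the Milnor number of a general plane section, and set $\mu^{(1)}=\ord f-1$. Teissier's inequalities \cite{Tei} give
\begin{equation}\label{eq:Teissier}
(\mu^{(2)})^2\le\mu^{(1)}\mu^{(3)},\qquad (\mu^{(1)})^3\le\mu^{(3)}.
\end{equation}

\begin{lemma}\label{lem:lct}
If an $\Fm$-primary ideal $\Fa$ contains an element $F$ with finite Milnor number $\mu$, then $\lct(\Fa)\ge3/(\mu^{1/3}+3)$.
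\end{lemma}

\begin{proof}
Let $E$ be a divisor above the origin. The form $(dF/F)\wedge dy\wedge dz$ has at most a simple pole along $E$, so $\ord_E F\le A_E+\ord_EF_x$. The same holds for $F_y$ and $F_z$. The ideal $(F_x,F_y,F_z)$ is the unit ideal or has multiplicity $\mu$. By \eqref{eq:dFEM}, its order along $E$ is at most $A_E\mu^{1/3}/3$.
\end{proof}

\subsection{The dimension estimate}
The next result is proved in Appendix \ref{app:local}.

\begin{prop}\label{prop:local}
Let $K_0\subset K$ be algebraically closed fields. Let $\Fc\subset\OO$ be an $\Fm$-primary ideal of colength $e$, generated by three polynomials with coefficients in $K_0$. Let $I\supset\Fc$ be a proper ideal, and let $d$ be the transcendence degree over $K_0$ of the point $[I]$ of $\Hilb(\BA^3_{K_0})$.

Let $\psi$ be a presentation matrix of $\omega=\Hom_K(\OO/I,K)$ with $s$ rows, and let $m$ be the order of its ideal of $s\times s$ minors. Assume that $\det(\psi g)$ has Milnor number at most $\mu<\infty$ for some matrix $g$ over $\OO$ with $s$ columns. Then there are numbers $\xi,\nu,\kappa\ge0$ such that
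\begin{enumerate}
\item[(i)] $d\le\xi-\nu+2e$,
\item[(ii)] $\nu\ge\kappa$, and $2\nu+\kappa\ge\gamma\,(\xi^2/e-2\xi)$ whenever $0<\gamma\le\lct(\Fc)$,
\item[(iii)] $\kappa\le\sqrt{m\mu}+\mu^{1/3}$.
\end{enumerate}
\end{prop}

\section{A family of graded modules}\label{sec:modules}

\subsection{Parameters}
Fix integers $q\ge3$ and $k\ge1$, and set
\[
a=4qk,\qquad b=qa,\qquad N=ab,\qquad h=2k+4,\qquad b'=a+b+h+2.
\]
In Sections \ref{sec:modules}--\ref{sec:proofA}, the symbol $o(\cdot)$ refers to $q\to\infty$, \emph{uniformly in $k$ and in all other choices}. Thus $h=o(a)$, $b=o(N)$, $k^2=o(N)$ and $b'=(1+o(1))b$. At the end, $q$ will be one large absolute constant.

\subsection{Configurations of points}\label{sec:points}
Choose general conics $A_i,B_j\in S_2$ for $0\le i,j<k+3$. Given integers $k+3\ge\lambda_0>\dots>\lambda_{l-1}>\lambda_l=0$, consider the reduced set
\[
\Delta_\lambda=\bigcup_{j<\lambda_i}\{A_i=B_j=0\}\subset\BP^2 .
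\]
The forms $g_i=A_0\cdots A_{i-1}B_0\cdots B_{\lambda_i-1}$, for $0\le i\le l$, cut out $\Delta_\lambda$ scheme-theoretically. Up to sign, they are the maximal minors of the bidiagonal matrix of the relations
\[
A_ig_i=B_{\lambda_{i+1}}\cdots B_{\lambda_i-1}\,g_{i+1},\qquad 0\le i<l.
\]
By the Hilbert--Burch theorem, this matrix resolves $I_{\Delta_\lambda}$. Hence
\begin{equation}\label{eq:series}
(1-T)^3\sum_j\dim (I_{\Delta_\lambda})_j\,T^j=T^{2l}+(1-T^2)\sum_{i<l}T^{2(i+\lambda_i)}.
\end{equation}

From now on $\lambda$ is one of the $\binom kl$ sequences with $\lambda_0\le k$ and $l=\lceil k/2\rceil$. Set
\[
\Delta=\Delta_\lambda,\qquad D=I_\Delta(h),
\]
and let $\alpha$ be the Hilbert--Burch matrix of $D$. The sequence $i+\lambda_i$ is nonincreasing, so the polynomial \eqref{eq:series} has degree at most $2k+2$ and determines $\lambda$. Therefore
\begin{equation}\label{eq:recover}
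\text{the numbers $\dim D_j$, for $j<0$, determine $\lambda$.}
\end{equation}
The generators and relations of $D$ have degree at most $-2$. The initial degree of $D$ is $j_0=2l-h$, and it is attained by $g_l=A_0\cdots A_{l-1}$.

Let $\Lambda\supset\Delta$ be the configuration attached to $(k+3,k+2,\dots,1,0)$. It has the resolution
\begin{equation}\label{eq:Lambda}
0\to S(-4)^{k+3}\to S(-2)^{k+4}\to I_\Lambda(h)\to0 .
\end{equation}
In particular, $\Lambda$ imposes independent conditions on forms of degree $h+2$. Define the integers
\[
r=\tfrac14\bigl(N-|\Lambda\setminus\Delta|\bigr),\qquad s=r+k+3 .
\]
Both are equal to $(1+o(1))N/4$.

\subsection{The modules}
Let $F\in S_a$ and $G\in S_b$ meet transversally in a set $\Gamma$ of $N$ points, and put $R=\bigoplus_{j\in\mathbb Z}H^0(\OO_\Gamma(j))$. Elements $u\in R_{-h}$ and $f_1,\dots,f_r\in R_0$ define a graded homomorphism
\[
\epsilon\colon D\oplus S^r\to R,\qquad(\phi,\zeta_1,\dots,\zeta_r)\mapsto\phi u+\textstyle\sum\zeta_if_i .
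\]
Let $L$ be its image and $J$ its kernel, and let $V\subset R_0$ be the span of the $f_i$.

\begin{lemma}\label{lem:general}
For general $F,G,u,f_1,\dots,f_r$, the following hold.
\begin{enumerate}
\item[(i)] The curve $F=0$ is smooth, $\Gamma$ misses the conics $A_i$, and $u$ vanishes nowhere on $\Gamma$.
\item[(ii)] The map $\epsilon$ is injective in degrees $\le1$ and surjective in degrees $\ge2$.
\item[(iii)] There is a resolution $0\to S(-4)^s\xrightarrow{\tau_2}S(-2)^{r+s+1}\to J\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parameter space is irreducible, and (i) is clear. Condition (ii) is open, and it fixes the Hilbert function of $J$. Given (ii), condition (iii) is open by semicontinuity of Betti numbers. So one example satisfying (ii) and (iii) is enough.

Take $F$ and $G$ general among the forms vanishing on $\Gamma_0=\Lambda\setminus\Delta$. Since $a\ge h+5$, they meet transversally, and any three points outside $\Gamma_0$ impose three independent conditions on each of $F$ and $G$. Collinear triples form a family of dimension five, so no three points of $\Gamma\setminus\Gamma_0$ are collinear. Divide $\Gamma\setminus\Gamma_0$ into quadruples $\Gamma_1,\dots,\Gamma_r$. Each of them is a complete intersection of two conics.

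Choose $u$ with support $\Gamma_0$ and $f_i$ with support $\Gamma_i$. Then $\epsilon$ is surjective in degree 2, and $J=I_\Lambda(h)\oplus\bigoplus_{i\ge1}I_{\Gamma_i}$. We conclude by \eqref{eq:Lambda}.
\end{proof}

Fix general $F,G,u$ from now on, and let $V$ vary in the open set where the lemma holds. Identifying $D_j$ with $D_ju$ for $j\le1$, we have
\[
L_j=D_j\ \ (j<0),\qquad L_0=D_0\oplus V,\qquad L_1=D_1\oplus S_1V,\qquad L_j=R_j\ \ (j\ge2).
\]

\subsection{Resolution and duality}
The mapping cone of $J\to D\oplus S^r$ is a graded free resolution
\begin{equation}\label{eq:res}
0\to P_2\xrightarrow{\ \tau\ }P_1\xrightarrow{\ \sigma\ }P_0\to L\to0,\qquad
\sigma=\begin{pmatrix}\alpha&\sigma_1\\0&\sigma_2\end{pmatrix},\quad
\tau=\begin{pmatrix}\tau_1\\\tau_2\end{pmatrix},
\end{equation}
with $P_2=S(-4)^s$. The entries of $\sigma_2$ and $\tau_2$ are quadrics. Those of $\sigma_1$ and $\tau_1$ have degree at least 4.

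The module $L$ is Cohen--Macaulay of dimension one, so the dual of \eqref{eq:res} resolves $\Ext^2_S(L,S)$. Up to a shift, this module is $L^\vee=S^s/J'$, where $J'$ is generated by the rows of $\tau$. The degrees of the entries show that $J'_j=0$ for $j\le 1$, and that
\begin{equation}\label{eq:nolinear}
S_1\otimes J_2\to J_3\quad\text{and}\quad S_1\otimes J'_2\to J'_3\quad\text{are injective.}
\end{equation}
By local duality, $L^\vee$ is a shift of the graded dual of $H^1_\Fm(L)=R/L$. It is therefore a submodule of the graded dual $R^*$, which is isomorphic to $R$. It is generated by the $s$-dimensional space $W=L_1^\perp\subset R_1^*$, and $S_1\otimes W\to L_0^\perp$ is an isomorphism. In particular,
\begin{equation}\label{eq:codims}
\dim R_0/L_0=3s,\qquad\dim R_1/L_1=s.
\end{equation}

\begin{lemma}\label{lem:dual}
The following statements hold.
\begin{enumerate}
\item[(i)] The map $V\mapsto W\in\Gr(s,D_1^\perp)$ is dominant.
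\item[(ii)] For a general constant matrix $g$ with $s$ rows, the plane curve $\det(g\tau_2)=0$ is smooth of degree $2s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the nonempty open set of those $W'\in\Gr(s,D_1^\perp)$ for which $\dim S_1W'=3s$. For such $W'$ we can write $(S_1W')^\perp=D_0\oplus V'$ with $\dim V'=r$. Conditions (ii) and (iii) of Lemma \ref{lem:general} are open and depend only on $D_0\oplus V'$. They hold when $W'=W$, hence for general $W'$. In that case $(D_1+S_1V')^\perp$ has dimension $s$ and contains $W'$, so it equals $W'$.

(ii) The matrix $\tau_2$ is the last map in a free resolution of $(S(h)\oplus S^r)/J$. The sheaf of this module is the structure sheaf of the reduced set $\Gamma\sqcup\Delta$. So the maximal minors of $\tau_2$ generate the ideal sheaf of this set, and the general curve $\det(g\tau_2)=0$ is smooth at its points. At any other point $p$, the map $g\mapsto g\tau_2(p)$ is onto $\Mat_s(\BC)$. The hypersurface $\det=0$ is smooth outside a subset of codimension 4, so the claim follows from generic smoothness.
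\end{proof}

\section{The rank gap}\label{sec:gap}

A first order deformation $(\dot\sigma,\dot\tau)$ of \eqref{eq:res} gives a matrix $\dot\sigma\tau=-\sigma\dot\tau$. Its columns are relations of $L$, and its rows are relations of $L^\vee$. The next result says that, in negative weight, such a matrix cannot have small rank.

\begin{prop}\label{prop:gap}
Let $q$ be large and $V$ general. Let $\Theta$ be an $(r+1)\times s$ matrix with columns in $J_3\subset S_{h+3}\oplus S_3^r$, and let $\Theta_V$ be the matrix of cubics formed by its last $r$ rows. Assume that the rows of $\Theta_V$ lie in $J'_3$, and that $\rho=\rk\Theta_V\le N/10^4$. Then $\Theta=0$.
\end{prop}

\begin{proof}
Let $v$ and $v'$ be the dimensions of the $\BC$-linear spans of the rows and of the columns of $\Theta_V$, respectively. A cubic is determined by its values at ten general points, so $v,v'\le10\rho$. We bound $v+v'$ from below and from above.

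\smallskip\noindent\emph{Step 1: ranks along $\Gamma$.}
Let $\Psi$ be any matrix of cubics of rank $\rho$. A nonzero $\rho\times\rho$ minor has degree $3\rho$, and multiplicity at least $\rho-\rk\Psi(p)$ at a point $p$. Intersect it with a general curve of degree $b$ through $\Gamma$. B\'ezout's theorem gives
\begin{equation}\label{eq:ranks}
\sum_{p\in\Gamma}\rk\Psi(p)\ge\rho(N-3b).
\end{equation}

\smallskip\noindent\emph{Step 2: the lower bound.}
After a change of basis of $V$, only the first $v$ rows of $\Theta_V$ are nonzero. Selecting $\rho$ columns, we obtain a $v\times\rho$ matrix of cubics $\Psi$, of rank $\rho$, with
\[
(f_1,\dots,f_v)\Psi\in(D_3u)^\rho .
\]
We count the tuples in $R_0^v$ that satisfy some relation of this kind. The matrix $\Psi$ and the right hand side depend on at most $10v\rho+\rho\dim D_3$ parameters. Once they are fixed, \eqref{eq:ranks} gives at least $\rho(N-3b)$ independent linear conditions on the tuple. So the tuples form a set of dimension at most
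\[
vN-\rho(N-3b-10v-\dim D_3).
\]
The subspaces containing a given independent $v$-tuple have codimension $v(N-r)$ in $\Gr(r,R_0)$. As $V$ is general, we deduce that
\[
vr\ge\rho(N-3b-10v-\dim D_3).
\]
The rows of $\Theta_V$ are relations among $v'$ independent elements of $W\subset R^*$, and $W$ is general in $\Gr(s,D_1^\perp)$ by Lemma \ref{lem:dual}(i). The same count gives
\[
v'(s+\dim D_1)\ge\rho(N-3b-10v').
\]
Now $10v,10v'\le N/100$, while $b$, $\dim D_1$ and $\dim D_3$ are $o(N)$. Therefore
\begin{equation}\label{eq:lower}
v+v'\ge(7.92-o(1))\rho .
\end{equation}

\smallskip\noindent\emph{Step 3: the first row.}
Let $\bar\rho=\rk\Theta\in\{\rho,\rho+1\}$. Suppose that $\bar\rho=\rho+1$, and let $\phi$ be a nonzero minor of size $\bar\rho$. By Cramer's rule, $(\phi,0,\dots,0)$ is an $S$-linear combination of the columns of $\Theta$. Thus $\phi u=0$, so $\phi$ vanishes on $\Gamma$, and $3\bar\rho+h=\deg\phi\ge a$. Hence
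\begin{equation}\label{eq:alternative}
\text{either}\quad\bar\rho=\rho,\qquad\text{or}\quad\bar\rho=\rho+1,\ \ \rho>0\ \text{ and }\ h=o(\rho).
\end{equation}

\smallskip\noindent\emph{Step 4: the upper bound.}
Assume $\Theta\ne0$, so that $\rho>0$ by \eqref{eq:alternative}. Let $\CE$ be the double dual of the image of $\Theta\colon\OO_{\BP^2}(-3)^s\to\OO_{\BP^2}(h)\oplus\OO_{\BP^2}^r$. It is a vector bundle of rank $\bar\rho$, and there are injections of sheaves
\[
\CE\subset\OO_{\BP^2}(h)\oplus\OO_{\BP^2}^r,\qquad\CE^*\subset\OO_{\BP^2}(3)^s .
\]
Put $U_j=J_j\cap H^0(\CE(j))$. The columns of $\Theta$ lie in $U_3$, so $v'\le\dim U_3$.

Let $\ell$ denote a general linear form, and also the line it defines. It is a nonzerodivisor on $(S(h)\oplus S^r)/J$, which is an extension of $(S/I_\Delta)(h)$ by $L$. So the kernel of the restriction $U_3\to H^0(\CE(3)|_\ell)$ is $\ell U_2$. By \eqref{eq:nolinear}, we have $3\dim U_2\le\dim U_3$. Since $\CE(3)|_\ell$ is globally generated, we find
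\[
v'\le\tfrac32\,h^0(\CE(3)|_\ell)=\tfrac32\,(4\bar\rho+\deg\CE).
\]

The rows of $\Theta_V$ lie in $J'_3\cap H^0(\CE^*)$. The same argument, applied to the spaces $J'_j\cap H^0(\CE^*(j-3))$, gives $v\le\frac32h^0(\CE^*|_\ell)$. The bundle $\CE|_\ell$ has at most one summand of positive degree, and that degree is at most $h$. If $\bar\rho=\rho$ there is no such summand, because then $\CE|_\ell$ injects into $\OO_\ell^r$. Hence
\[
v\le\tfrac32\bigl(\bar\rho-\deg\CE+(\bar\rho-\rho)h\bigr).
\]
Adding the two bounds and using \eqref{eq:alternative}, we get $v+v'\le(7.5+o(1))\rho$. For large $q$ this contradicts \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

\subsection{A large family and an arc}
Choose a linear form $\ell$ with no zero on $\Gamma$. We have $(S/(F,G))_j=R_j$ for $j\ge a+b-2$. So multiplication by $\ell^{a+b+h}$ embeds $R_{\ge-h}$ in $S/(F,G)$.

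For $V$ as above and a linear map $\vartheta\colon V\to R_1$, the space
\[
Du+\{f+\vartheta(f):f\in V\}+L_1+R_{\ge2}
\]
is a submodule of $R_{\ge-h}$. Let $I_{V,\vartheta}\subset S$ be the corresponding ideal. It contains $F$, $G$ and $H=\ell^{b'}$. Its colength $n_\lambda$ is independent of $V$ and $\vartheta$, and satisfies
\begin{equation}\label{eq:colength}
n_\lambda\le e_0:=abb',\qquad e_0=o(N^2),\qquad ae_0=(1+o(1))N^2 .
\end{equation}
The ideal determines both $L_0/D_0\in\Gr(r,R_0/D_0)$ and the induced map $L_0/D_0\to R_1/L_1$. By \eqref{eq:codims}, these ideals form an irreducible family of dimension $3rs+rs$. Let $\CH$ be any irreducible component of $\Hilb^{n_\lambda}(\BA^3)$ containing this family. Then
\begin{equation}\label{eq:dimH}
\dim\CH\ge4rs=(1+o(1))N^2/4 .
\end{equation}

Fix a general $V$ and set $I=I_{V,0}$, so that $I/(F,G)\cong L$. Let $\widetilde\CH\to\CH$ be the vector bundle whose fibre over $I'$ consists of the triples of elements of $I'\cap S_{\le n'}$, where $n'$ is sufficiently large. Choose an arc $\Spec\BC[[t]]\to\widetilde\CH$ that sends the closed point to $(I,F,G,H)$ and the generic point to the generic point. To obtain one, pass to a resolution of $\widetilde\CH$ and substitute algebraically independent power series for local coordinates. Denote the arc by $(I_t,F_t,G_t,H_t)$.

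After a finite base change, the generic subscheme is supported at points $p_1,p_2,\dots$ with coordinates in $t\BC[[t]]$. Let $K$ be an algebraic closure of $\BC((t))$. Write $\OO_i$ for the completed local ring of $\BA^3_K$ at $p_i$, and $I_i=I_t\OO_i$.

The $\BC[[x,y,z,t]]$-module $I_t/(F_t,G_t)$ is flat over $\BC[[t]]$, and its special fibre is the completion of $L$. So \eqref{eq:res} lifts to a resolution $(\sigma_t,\tau_t)$ of this module. By flat base change, the same matrices resolve $I_i/(F_t,G_t)$ over $\OO_i$.

\subsection{Concentration at one point}

\begin{prop}\label{prop:concentration}
At one of the points $p_i$, all the maximal minors of $\tau_t$ vanish to order at least $2s-o(N)$.
\end{prop}

\begin{proof}
Let $K_0\subset K$ be the algebraic closure of the field generated over $\BC$ by the coefficients of $F_t,G_t,H_t$. The ring $\BC[[x,y,z,t]]/(F_t,G_t,H_t)$ is free of rank $e_0$ over $\BC[[t]]$. So the ideals $\Fc_i=(F_t,G_t,H_t)\OO_i$ have finite colengths $e_i$, with $\sum_{i\ge1} e_i\le e_0$. In particular, each $p_i$ is defined over $K_0$.

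Let $d_i$ be the transcendence degree of $[I_i]$ over $K_0$. We have $\dim\widetilde\CH=\dim\CH+3(\dim S_{\le n'}-n_\lambda)$, and $K_0$ has transcendence degree at most $3\dim S_{\le n'}$ over $\BC$. By \eqref{eq:colength} and \eqref{eq:dimH},
\begin{equation}\label{eq:sumd}
\sum d_i\ge\dim\CH-3n_\lambda\ge(1-o(1))N^2/4 .
\end{equation}

We check the hypotheses of Proposition \ref{prop:local} at $p_i$. The dual module $\omega_i=\Ext^3(\OO_i/I_i,\OO_i)$ is a quotient of $\Ext^2(I_i/(F_t,G_t),\OO_i)$. So it has a presentation matrix $\psi_i$ obtained by adding columns to the transpose of $\tau_t$. By Lemma \ref{lem:dual}(ii) and semicontinuity of Milnor numbers, we may take $\mu=(2s)^3$.

Similarly, the Milnor numbers $\mu_i$ of $F_t$ at the points $p_i$ satisfy $\sum\mu_i\le(a-1)^3$. Number the points so that $\mu_1$ is the largest. Then $\mu_i\le a^3/2$ for $i>1$. Lemma \ref{lem:lct} gives $\lct(\Fc_i)\ge3/a_i$, where
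\[
a_1=a+2,\qquad a_i=0.8a+3\quad(i>1).
\]
Let $\xi_i,\nu_i,\kappa_i$ be the numbers provided by Proposition \ref{prop:local}. Part (ii) gives $\nu_i\ge(\xi_i^2/e_i-2\xi_i)/a_i$. Part (i) then gives
\begin{equation}\label{eq:parabola}
d_i\le\Bigl(1+\frac2{a_i}\Bigr)\xi_i-\frac{\xi_i^2}{a_ie_i}+2e_i\le\frac{a_ie_i}4+4e_i .
\end{equation}
Sum over $i$ and compare with \eqref{eq:colength} and \eqref{eq:sumd}. We find that $e_1=(1-o(1))e_0$. The other points then contribute $o(N^2)$ to \eqref{eq:sumd}, so $d_1\ge(1-o(1))N^2/4$.

As $a_1e_1=(1+o(1))N^2$, the quadratic function of $\xi_1$ in \eqref{eq:parabola} is within $o(N^2)$ of its maximum. Hence $\xi_1=(1+o(1))N^2/2$. Part (i) now gives $\nu_1\le(1+o(1))N^2/4$, and part (ii) gives
\[
\kappa_1\ge\frac3{a_1}\Bigl(\frac{\xi_1^2}{e_1}-2\xi_1\Bigr)-2\nu_1\ge(1-o(1))\frac{N^2}4 .
\]
Finally, $2s=(1+o(1))N/2$. So part (iii) shows that the maximal minors of $\psi_1$ have order at least $(1-o(1))N/2=2s-o(N)$. They include the maximal minors of $\tau_t$.
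\end{proof}

Translate this point $p_1$ to the origin, which does not change the special fibre. We now fix $q$ so large that Proposition \ref{prop:gap} holds and that
\begin{equation}\label{eq:order}
\text{the maximal minors of $\tau_t$ lie in $\Fm^m$, for some $m\ge2s-N/10^4$.}
\end{equation}
This choice of $q$ does not depend on $k$ or $\lambda$.

\subsection{Removing the terms of negative weight}
Expand $\sigma_t$ and $\tau_t$ as sums of terms $t^jX$, where $X$ is a homogeneous map between the graded modules $P_i$. If $X$ raises degrees by $w$, we call $w$ the \emph{weight} of the term. The possible weights are bounded below. The only terms with $j=0$ are $\sigma$ and $\tau$, of weight 0.

\begin{prop}\label{prop:straighten}
After a change of bases of the free modules, trivial modulo $t$, the matrices $\sigma_t$ and $\tau_t$ have no terms of negative weight.
\end{prop}

\begin{proof}
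Suppose there are such terms. Let $\theta>0$ be the minimum of $j/|w|$ over all of them. Every term then satisfies $j+\theta w\ge0$. Keep the terms where equality holds and set $t=1$. This gives polynomial matrices $\sigma^\circ$ and $\tau^\circ$, with terms of weight $\le0$ only. The operation is compatible with sums and products. So $\sigma^\circ\tau^\circ=0$, and the maximal minors of $\tau^\circ$ lie in $\Fm^m$ by \eqref{eq:order}.

Let $-w$ be the largest negative weight occurring in $\sigma^\circ$ or $\tau^\circ$, and let $\dot\sigma,\dot\tau$ be the parts of that weight. Then $\dot\sigma\tau=-\sigma\dot\tau$. Write $\dot\tau_1,\dot\tau_2$ for the blocks of $\dot\tau$, as in \eqref{eq:res}.

\smallskip\noindent\emph{Step 1: $\dot\tau_2=0$.}
As $\tau_2$ is quadratic, we may assume $w\in\{1,2\}$. Let $\Theta$ be the composition of $\dot\sigma\tau$ with $P_0\to D\oplus S^r$. Its columns lie in $J_{4-w}$. The rows of $\Theta_V$ lie in $J'_{4-w}$, and $\Theta_V=-\sigma_2\dot\tau_2$.

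Take a general $p\in\BC^3$ and write $\tau_2^\circ(Tp)=T^2X_0+TX_1+X_2$, so that $X_0=\tau_2(p)$ and $X_w=\dot\tau_2(p)$. The matrix $X_0$ is injective, so in a suitable basis of the target
\[
X_0=\begin{pmatrix}1\\0\end{pmatrix},\qquad X_i=\begin{pmatrix}X_i'\\X_i''\end{pmatrix}\quad(i=1,2).
\]
The quotient of $\BC[T]^s$ by the first $s$ rows of $\tau_2^\circ(Tp)$ has dimension $2s$, and the vectors of degree $\le1$ map isomorphically onto it. Hence the quotient by all the rows has dimension at most $2s-\rk X_w''$. This dimension is the degree of the greatest common divisor of the maximal minors, so it is at least $m$. Since $\sigma_2(p)X_0=0$, we conclude that
\[
\rk\Theta_V\le\rk X''_w\le2s-m\le N/10^4 .
\]
Apply Proposition \ref{prop:gap} to $\Theta$ if $w=1$, and to $x\Theta$ if $w=2$. We get $\Theta=0$. The map $S(-2)^{r+s+1}\to J$ is injective in degrees $\le3$, so $\dot\tau_2=0$.

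\smallskip\noindent\emph{Step 2: the deformation $(\dot\sigma,\dot\tau)$ is trivial.}
By Step 1, the rows of $-\alpha\dot\tau_1$ are rows of $\dot\sigma\tau$, so they vanish in $L^\vee$. The matrix $\alpha$ is injective at every point of $\Gamma$, because $\Gamma\cap\Delta=\emptyset$. As $L^\vee\subset R^*$, the rows of $\dot\tau_1$ themselves vanish in $L^\vee$. Thus $\dot\tau=-g_1\tau$, for an endomorphism $g_1$ of $P_1$ of weight $-w$.

It follows that $(\dot\sigma-\sigma g_1)\tau=0$. The dual of \eqref{eq:res} is exact in the middle, so $\dot\sigma=\sigma g_1-g_0\sigma$, for an endomorphism $g_0$ of $P_0$ of weight $-w$.

\smallskip\noindent\emph{Step 3: iteration.}
Put $j=\theta w$, and replace $(\sigma_t,\tau_t)$ by
\[
\bigl((1+t^jg_0)\,\sigma_t\,(1+t^jg_1)^{-1},\ (1+t^jg_1)\,\tau_t\bigr).
\]
This preserves \eqref{eq:order} and does not decrease $\theta$. If $\theta$ is unchanged, then $w$ increases. So $\theta$ increases after finitely many steps, unless no terms of negative weight remain. The values of $\theta$ have bounded denominators. Hence, if the process does not stop, $\theta$ and $j$ tend to infinity. The changes of bases then converge $t$-adically, and the limit has no terms of negative weight.
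\end{proof}

\subsection{Finishing the proof}
Let $L'=I_1/(F_t,G_t)$, a module over $\OO_1=K[[x,y,z]]$. By Proposition \ref{prop:straighten}, its resolution respects the decreasing filtrations by degree. The associated graded complex is the weight 0 part of $(\sigma_t,\tau_t)$. In each degree this is a complex of finite free $\BC[[t]]$-modules lifting \eqref{eq:res}, so it resolves a free $\BC[[t]]$-module.

Therefore $L'$ has a filtration $L'_{\ge j}$ such that $\gr L'$ has the same Hilbert function as $L$, and has a free resolution of length two. In particular, $\gr L'$ has no socle.

This filtration is intrinsic. The element $g_lu\in L_{j_0}$ vanishes nowhere on $\Gamma$, so $S_iL_{j_0}=L_{j_0+i}$ for all $i\ge b'$. By Nakayama's lemma, $\gr L'$ has the same property. Hence $\Fm^iL'=L'_{\ge j_0+i}$ for $i\ge b'$. Since $\gr L'$ has no socle,
\begin{equation}\label{eq:RR}
(\Fm^{b'+j}L':_{L'}\Fm^{b'})=L'_{\ge j_0+j}\qquad\text{for all }j\ge0 .
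\end{equation}

We now define an invariant of an arbitrary elementary component. Let $I'$ be the ideal of its geometric generic point, in the completed local ring of the support. For $F',G'\in I'$, put $Q=I'/(F',G')$ and consider the numbers
\[
\varphi(j)=\length Q/(\Fm^{b'+j}Q:_Q\Fm^{b'}),\qquad0\le j\le h .
\]
They depend only on the class of $(F',G')$ in the finite-dimensional space $(I'/\Fm^{b'+h}I')^2$, and they are constant on a dense open subset of it. The invariant is this general value. It is unchanged by extension of the ground field.

The ideal $I_1$ is a geometric generic point of a factor $\CH_\lambda$ of $\CH$. Our arc passes through the generic point of $\widetilde\CH$, and $n'$ is large. So $(F_t,G_t)$ computes the invariant of $\CH_\lambda$. By \eqref{eq:RR}, it satisfies
\[
\varphi(j+1)-\varphi(j)=\dim L_{j_0+j},\qquad 0\le j<h.
\]
We have $j_0>-h$, and $L_j=D_j$ for $j<0$. So the invariant determines $\lambda$, by \eqref{eq:recover}.

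Thus the elementary components $\CH_\lambda$ are pairwise distinct. There are $\binom kl\ge2^k/(k+1)$ of them, and their lengths are at most $abb'\le128q^5k^3$. Since $q$ is fixed and $k$ is arbitrary, Theorem \ref{thm:A} follows. \qed

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:proofB}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We begin with the Hilbert scheme. By Theorem \ref{thm:A}, there is a constant $C$ such that, for large $n$, at least $n^2$ elementary components have length between $2$ and $C(\log n)^3$. Choose $j=\lfloor n/(C(\log n)^3)\rfloor$ of them, and add reduced points to reach length $n$. By Section \ref{sec:elementary}, different choices give different components. So $\Hilb^n(Y)$ and $\Hilb^n(\BA^3)$ have at least $\binom{n^2}j\ge n^j$ components, which is the required bound.

For the other schemes, it is enough to find an open subset with a morphism of dense image to one of these Hilbert schemes. For (3), take the triples that admit a cyclic vector. For (2), let $Y^\circ$ be the locus where $E$ is locally free, and take the cyclic quotients of $E$ supported in $Y^\circ$. In both cases, the morphism sends a module to its annihilator.

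For (1), let $E_0$ be a $\mu$-stable sheaf of class $v$. Replace it by the preimage in $E_0^{**}$ of the maximal 0-dimensional subsheaf of $E_0^{**}/E_0$. This shifts $n$ by a constant, and ensures that $E_0$ has homological dimension at most 1. Let $Y^\circ$ be the locus where $E_0$ is locally free. For every $Z\subset Y^\circ$ of length $n$ there is a surjection $E_0\to\OO_Z$. Its kernel $E$ is $\mu$-stable of class $v-n[\mathrm{pt}]$. Moreover, $\mathcal Ext^2(E,\OO_Y)\cong\omega_Z$, and $\mathcal Ext^1(E,\OO_Y)$ vanishes near $Z$.

Over the stable locus of $M_Y(v-n[\mathrm{pt}])$ there is a principal $\mathrm{PGL}$-bundle $B$ carrying a universal sheaf \cite[Sec.~4.3]{HL}. It has the same number of components as the stable locus. The universal sheaf has a locally free resolution $\mathcal P_\bullet$ of length two. The sheaf $\mathcal G=\coker(\mathcal P_1^*\to\mathcal P_2^*)$ commutes with base change, and its fibre at $E$ is $\omega_Z$. On that fibre, $\mathcal P_\bullet^*$ is exact in the middle near $Z$. By the local criterion for flatness, $\mathcal G$ is flat over a neighbourhood of $E$ in $B$.

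Consider the open subset of $B$ over which $\mathcal G$ is flat of length $n$ and has cyclic linear dual. It maps to $\Hilb^n(Y)$, and we have just seen that its image contains the dense subset $\Hilb^n(Y^\circ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\mathsf M(T)=\prod_{i\ge1}(1-T^i)^{-i}$ be the generating function of plane partitions. By \cite{Che} and \cite{GKY}, the latter as recalled in \cite{ABJR}, the topological Euler characteristics satisfy
\[
\sum_n\chi(\Hilb^n(Y))\,T^n=\mathsf M(T)^{\chi(Y)},\qquad\sum_n\chi(M_{1-2n})\,T^n=4(1+T)\,\mathsf M(T)^8 .
\]
Since $\log\mathsf M(e^{-x})=O(x^{-2})$, the coefficients of any fixed integer power of $\mathsf M$ are at most $\exp(O(n^{2/3}))$ in absolute value.

The fundamental classes of the components of a projective scheme are linearly independent in rational homology. To see this, restrict them to the Borel--Moore homology of the open set of points lying on only one component. So Theorem \ref{thm:B} bounds the sum of the even Betti numbers from below. The sum of the odd ones differs from it by $\chi(X)$. This proves (1), after decreasing $c$.

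Every component of $\Hilb^n(\BA^3)$ contains the initial ideals of its members, and there are only $\exp(O(n^{2/3}))$ monomial ideals of colength $n$. This proves (2).
\end{proof}

\appendix
\section{Proof of the dimension estimate}\label{app:local}

We prove Proposition \ref{prop:local}. The notation is that of the proposition, and is independent of Sections \ref{sec:modules}--\ref{sec:proofB}. The idea is to write $\omega$ as a quotient of a rank one module on a surface singularity. When $I$ moves, the surface can only move in an equisingular way, and on a fixed surface the module has at most $p_g$ parameters.

\subsection{The determinantal surface}
Enlarge $K$, and choose a matrix $g$ of power series whose coefficients are algebraically independent over the original field $K$. Put
\[
\beta=\psi g,\qquad f=\det\beta,\qquad\Sigma=\Spec\OO/(f),\qquad Q=\coker\beta .
\]
Then $\ord f=m$. The Milnor number of $f$ is at most $\mu$, since this is an open condition on finitely many coefficients of $g$. So $\Sigma$ is a normal surface, and $Q$ is a reflexive $\OO_\Sigma$-module of rank one that surjects onto $\omega$. Let $\xi$ be the Samuel multiplicity of $\Fc\OO_\Sigma$.

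The $K$-vector space $\FD=\mathrm{Der}_{K_0}(K)$ acts on $\OO$ through the coefficients. For $\partial\in\FD$, the matrix $\partial\beta$ defines a class in
\[
\Ext^1_\OO(Q,Q)=\Mat_s(\OO)/(\beta\Mat_s(\OO)+\Mat_s(\OO)\beta).
\]
This class vanishes exactly when $\partial$ lifts to an additive map $Q\to Q$ satisfying the Leibniz rule. The same holds for $[\partial\psi]\in\Ext^1_\OO(\omega,\omega)$. Let $\CT\subset\Ext^1_\OO(Q,Q)$ be the subspace of all classes $[\partial\beta]$, and let $\nu$ be its codimension.

\begin{lemma}\label{lem:A1}
The number $\nu$ is finite, and $d\le\xi-\nu+2e$.
\end{lemma}

\begin{proof}
Let $n\le e$ be the length of $\omega$, and let $\CT_\omega$ be the space of all classes $[\partial\psi]$. The image of $\FD$ in the tangent space $\Hom(I,\OO/I)$ of the Hilbert scheme has dimension $d$. If $[\partial\psi]=0$, then $\partial$ preserves $I=\operatorname{Ann}\omega$. So $\dim\CT_\omega\ge d$.

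The derivations that vanish on the original field take arbitrary values on $g$. Hence $\CT$ contains all classes $[\psi g']$, and these form the kernel of the surjection $\Ext^1(Q,Q)\to\Ext^1(Q,\omega)$. So $\nu$ is the codimension of the image of $\CT_\omega$ in the finite-dimensional space $\Ext^1(Q,\omega)$.

Let $Q'=\ker(Q\to\omega)$, and consider the exact sequence
\[
0\to\Hom(\omega,\omega)\to\Hom(Q,\omega)\to\Hom(Q',\omega)\to\Ext^1(\omega,\omega)\to\Ext^1(Q,\omega).
\]
We have $\hom(\omega,\omega)=n$. Also $\hom(Q,\omega)=\ext^1(Q,\omega)$, because $\beta$ is square. Therefore
\[
d\le\hom(Q',\omega)+n-\nu=\length(Q'/IQ')+n-\nu .
\]
Choose $u_1,u_2\in\Fc$ generating a reduction of $\Fc\OO_\Sigma$. Then $Q/(u_1,u_2)Q$ has length $\xi$. The first Koszul homology of $u_1,u_2$ on $\omega$ is $\omega^2$. So $Q'/(u_1,u_2)Q'$ has length at most $\xi-n+2n$, and the same bound holds for its quotient $Q'/IQ'$.
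\end{proof}

\subsection{The trace map}
Let $p_g$ be the geometric genus of $\Sigma$, that is, $h^1$ of the structure sheaf of any resolution. The formula $X\mapsto\tr(\beta^{\mathrm{adj}}X)$ defines a map
\[
\tr\colon\Ext^1_\OO(Q,Q)\to\OO_\Sigma,\qquad\text{with}\qquad\tr[\partial\beta]=\partial f .
\]

\begin{lemma}\label{lem:A2}
We have $\nu\ge\dim(\OO_\Sigma/\tr\CT)-p_g$.
\end{lemma}

\begin{proof}
We first show that the kernel and the cokernel of $\tr$ have the same finite length, cf.~\cite{GM}. The submaximal minors of a generic square matrix generate a perfect ideal of codimension 4, which is resolved by the Gulliksen--Neg\aa rd complex \cite{GN}. Specialise this complex to $\beta$. Its first differential is $X\mapsto\tr(\beta^{\mathrm{adj}}X)$. The image of its second differential consists of the matrices $X\beta-\beta X'$ with $\tr X=\tr X'$. So $H_0$ is the cokernel of $\tr$, and $H_1$ is its kernel.

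The submaximal minors of $\beta$ generate an ideal containing the partial derivatives of $f$. So all the homology has finite length, and $H_i=0$ for $i>4-3$. Since $3<4$, the Euler characteristic vanishes, by Serre's vanishing theorem for intersection multiplicities \cite[Ch.~V]{Ser}. This proves the claim. It follows that
\[
\nu=\dim(\OO_\Sigma/\tr\CT)-\dim(\CT\cap\ker\tr).
\]

Now let $\partial\in\FD$ satisfy $\partial f\in(f)$, so that $\partial$ acts on $\OO_\Sigma$. Resolve $\Sigma$ by alternately blowing up singular points and normalising \cite{Lip}, and call the result $\Sigma_1$. The derivation lifts to $\Sigma_1$. Indeed, derivations in characteristic zero lift to normalisations \cite{Sei}. They also preserve the ideal of a singular point of a normal surface. Otherwise, by Zariski's lemma, the completed local ring would be a power series ring over a normal ring of dimension one, and hence regular.

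Choose a line bundle on $\Sigma_1$ that agrees with $Q$ away from the exceptional curves, with transition functions $h_{ij}$. The class of the cocycle $\partial h_{ij}/h_{ij}$ in $H^1(\Sigma_1,\OO_{\Sigma_1})$ depends linearly on $\partial$. If it vanishes, then $\partial$ lifts to the line bundle. It then lifts to $Q$, by reflexivity, and so $[\partial\beta]=0$. Thus $\dim(\CT\cap\ker\tr)\le p_g$.
\end{proof}

\subsection{Orders of vanishing}
Let $\tS\to\Sigma$ be the minimal resolution, and let $\Omega=dx\wedge dy/f_z$ be the residue form generating $\omega_\Sigma$. In this subsection, $\Fa$ is either $\Fc$ or $\Fm$. Both ideals are defined over $K_0$.

\begin{lemma}\label{lem:A3}
For every $\partial\in\FD$ and every exceptional curve $E\subset\tS$,
\[
\ord_E(\partial f\cdot\Omega)\ge\lct(\Fa)\ord_E(\Fa)-1 .
\]
\end{lemma}

\begin{proof}
Write the completed local ring of $\tS$ at the generic point of $E$ as $K(E)[[t]]$, and choose $u\in K(E)\setminus K$. We use three derivations of this ring over $K_0$. Let $\delta_0$ be the continuous extension of $\partial$ that kills $u$ and $t$, and let $\delta_1=\partial/\partial u$ and $\delta_2=t\,\partial/\partial t$. All three preserve the ideal $(t)$. So $\delta_i\phi/\phi$ has no pole, for every nonzero $\phi$.

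Let $\mathcal J$ be the determinant of the matrix with rows $(\delta_ix,\delta_iy,\delta_iz)$. Differentiate the equation $f(x,y,z)=0$. We see that $f_x\delta_ix+f_y\delta_iy+f_z\delta_iz$ equals $-\partial f$ for $i=0$, and vanishes for $i=1,2$. Cramer's rule gives
\[
\partial f\cdot\Omega=-\mathcal J\,du\wedge dt/t .
\]

It remains to show that $\ord_t\mathcal J\ge\lct(\Fa)\ord_t(\Fa)$. Take a log resolution $X\to\BA^3_{K_0}$ of $\Fa$ that is an isomorphism away from the origin. The map $\Spec K(E)[[t]]\to\BA^3_{K_0}$ lifts to $X$. Near the image of the closed point, choose \'etale coordinates $y_1,y_2,y_3$ in which the exceptional locus is $y_1\cdots y_j=0$. Then $\Fa=(\prod_{i\le j}y_i^{b_i})$, and up to a unit
\[
dx\wedge dy\wedge dz=\prod_{i\le j}y_i^{A_i}\cdot\bigwedge_{i\le j}\frac{dy_i}{y_i}\wedge\bigwedge_{i>j}dy_i,\qquad A_i\ge\lct(\Fa)\,b_i .
\]
Evaluating this form on $(\delta_0,\delta_1,\delta_2)$ gives $\ord_t\mathcal J\ge\sum A_i\ord_t(y_i)\ge\lct(\Fa)\ord_t(\Fa)$.
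\end{proof}

Put $Z_\Fa=\sum_E\ord_E(\Fa)E$. This is the exceptional part of the divisor of a general element of $\Fa$, so $-Z_\Fa$ is nef. The canonical divisor $K_{\tS}$ is nef because the resolution is minimal. Set
\[
\kappa=K_{\tS}\cdot Z_\Fm\ge0 .
\]
If $\Sigma$ is smooth there are no exceptional curves, and these intersection numbers are zero.

\begin{lemma}\label{lem:A4}
If $0<\gamma\le\lct(\Fa)$, then $2\nu+\kappa\ge\gamma\,K_{\tS}\cdot Z_\Fa$.
\end{lemma}

\begin{proof}
Let $B=\sum_E(\lceil\gamma\ord_E(\Fa)\rceil-1)E$. This effective divisor equals $\lfloor\gamma'Z_\Fa\rfloor$ for $\gamma'$ slightly less than $\gamma$. By Lemma \ref{lem:A3}, the space $(\tr\CT)\,\Omega$ lies in $H^0(K_{\tS}-B)$.

We use two standard facts. First, $H^0(K_{\tS})$ has codimension $p_g$ in $\omega_\Sigma=\OO_\Sigma\Omega$ \cite{Lau}. Second, $H^1(K_{\tS}+\lceil B'\rceil)=0$ for every nef $\mathbb Q$-divisor $B'$ on $\tS$ \cite{Sak}. We apply the second fact to $B'=0$ and to $B'=-\gamma'Z_\Fa$. With Lemma \ref{lem:A2} and Riemann--Roch, this gives
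\[
\nu\ge\dim\frac{H^0(K_{\tS})}{H^0(K_{\tS}-B)}=\chi(\OO_B(K_{\tS}))=\tfrac12(K_{\tS}\cdot B-B^2)\ge\tfrac12K_{\tS}\cdot B .
\]
Finally, $B\ge\gamma Z_\Fa-Z_\Fm$, and $K_{\tS}$ is nef.
\end{proof}

\subsection{Conclusion of the argument}
Part (i) of Proposition \ref{prop:local} is Lemma \ref{lem:A1}. Lemma \ref{lem:A4} with $\Fa=\Fm$ and $\gamma=3$ gives $\nu\ge\kappa$.

For the remaining statements we use adjunction. Let $C=\{u=0\}$ be a reduced curve in $\Sigma$. On a resolution $\Sigma'$, write $\operatorname{div}(u)=C'+Z'$, where $C'$ is the strict transform. Then the delta invariants satisfy
\begin{equation}\label{eq:delta}
2\delta(C)=K_{\Sigma'}\cdot Z'-Z'^2+2\delta(C').
\end{equation}

First let $u$ be a general linear form, and take $\Sigma'=\tS$. Then \eqref{eq:delta} gives $\kappa\le2\delta(C)$. The plane curve $C$ has at most $m=\mu^{(1)}+1$ branches, so Milnor's formula gives $2\delta(C)\le\mu^{(2)}+\mu^{(1)}$. Part (iii) now follows from \eqref{eq:Teissier}.

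Next let $u$ be a general linear combination of the three generators of $\Fc$, and take a resolution $\Sigma'\to\tS$ on which $\Fc$ becomes invertible. Then $C'$ is smooth, and $Z'\cdot C'=-Z'^2=\xi$. The relative canonical divisor of $\Sigma'\to\tS$ is effective and $-Z'$ is nef, so
\[
K_{\tS}\cdot Z_\Fc\ge K_{\Sigma'}\cdot Z'=2\delta(C)-\xi .
\]
For every $j\ge0$, the ideal $\Fc^j$ has colength $j\xi$ on $C'$. On $C$ its colength is at most $\length\OO/((u)+\Fc^j)=e\binom{j+1}2$, because $u$ belongs to a regular sequence generating $\Fc$. Hence
\[
2\delta(C)\ge2j\xi-ej(j+1).
\]
For $j=\lfloor\xi/e\rfloor$, the right hand side is at least $\xi^2/e-\xi$. Thus $K_{\tS}\cdot Z_\Fc\ge\xi^2/e-2\xi$. Lemma \ref{lem:A4} with $\Fa=\Fc$ completes the proof of part (ii). \qed

\begin{thebibliography}{99}

\bibitem{ABJR} C. Almeida, N. Bignami, M. Jardim and A. T. Ricolfi, \emph{Moduli spaces of rank 2 sheaves on $\BP^3$ via Quot schemes}, arXiv:2611.01961.

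\bibitem{AJT} C. Almeida, M. Jardim and A. S. Tikhomirov, \emph{Irreducible components of the moduli space of rank 2 sheaves of odd determinant on projective space}, Adv. Math. \textbf{402} (2022).

\bibitem{BI} J. Brian\c con and A. Iarrobino, \emph{Dimension of the punctual Hilbert scheme}, J. Algebra \textbf{55} (1978).

\bibitem{Che} J. Cheah, \emph{On the cohomology of Hilbert schemes of points}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem{dFEM} T. de Fernex, L. Ein and M. Musta\c t\u a, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom. \textbf{13} (2004).

\bibitem{Ein} L. Ein, \emph{Generalized null correlation bundles}, Nagoya Math. J. \textbf{111} (1988).

\bibitem{GKY} A. Gholampour, M. Kool and B. Young, \emph{Rank 2 sheaves on toric 3-folds: classical and virtual counts}, Int. Math. Res. Not. (2018).

\bibitem{GGGL} F. Giovenzana, L. Giovenzana, M. Graffeo and P. Lella, \emph{New components of Hilbert schemes of points and 2-step ideals}, arXiv:2507.02789.

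\bibitem{GM} V. Goryunov and D. Mond, \emph{Tjurina and Milnor numbers of matrix singularities}, J. London Math. Soc. \textbf{72} (2005).

\bibitem{GN} T. H. Gulliksen and O. G. Neg\aa rd, \emph{Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels}, C. R. Acad. Sci. Paris \textbf{274} (1972).

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{Iar72} A. Iarrobino, \emph{Reducibility of the families of 0-dimensional schemes on a variety}, Invent. Math. \textbf{15} (1972).

\bibitem{Iar73} A. Iarrobino, \emph{The number of generic singularities}, Rice Univ. Studies \textbf{59} (1973).

\bibitem{Iar84} A. Iarrobino, \emph{Compressed algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. \textbf{285} (1984).

\bibitem{IE} A. Iarrobino and J. Emsalem, \emph{Some zero-dimensional generic singularities; finite algebras having small tangent space}, Compositio Math. \textbf{36} (1978).

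\bibitem{JMT} M. Jardim, D. Markushevich and A. S. Tikhomirov, \emph{Two infinite series of moduli spaces of rank 2 sheaves on $\BP^3$}, Ann. Mat. Pura Appl. \textbf{196} (2017).

\bibitem{Jel19} J. Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J. London Math. Soc. \textbf{100} (2019).

\bibitem{Jel-open} J. Jelisiejew, \emph{Open problems in deformations of Artinian algebras, Hilbert schemes and around}, arXiv:2307.08777.

\bibitem{JS} J. Jelisiejew and K. \v Sivic, \emph{Components and singularities of Quot schemes and varieties of commuting matrices}, J. Reine Angew. Math. \textbf{788} (2022).

\bibitem{Lan} S. G. Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975).

\bibitem{Lau} H. B. Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94} (1972).

\bibitem{Lip} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978).

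\bibitem{Mum} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961).

\bibitem{Sak} F. Sakai, \emph{Weil divisors on normal surfaces}, Duke Math. J. \textbf{51} (1984).

\bibitem{Sei} A. Seidenberg, \emph{Derivations and integral closure}, Pacific J. Math. \textbf{16} (1966).

\bibitem{Ser} J.-P. Serre, \emph{Local algebra}, Springer, 2000.

\bibitem{Siv} K. \v Sivic, \emph{2-step ideals and commuting matrices}, arXiv:2609.24491.

\bibitem{Tei} B. Teissier, \emph{Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es}, appendix to a paper of D. Eisenbud and H. Levine, Ann. of Math. \textbf{106} (1977).

\bibitem{Var} A. N. Varchenko, \emph{A lower bound for the codimension of the $\mu=\mathrm{const}$ stratum in terms of the mixed Hodge structure}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1982).

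\end{thebibliography}
\end{document}
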